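\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mreg}{\mathcal M^{\mathrm{reg}}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\dbar}{\overline\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Imag}{Im}

\title[Anti-symplectic involution and orientation]
{Anti-symplectic involution and orientation:\\ a proof without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
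\keywords{anti-symplectic involution, orientation, relative spin structure,
Maslov index}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Fukaya, Oh, Ohta and Ono that
an anti-symplectic involution acts with sign $(-1)^{\mu/2}$ on the moduli space
of pseudo-holomorphic discs of Maslov index $\mu$ bounded by its fixed locus.
We identify the linear problems of a disc and of its mirror image with one and
the same model. The sign then becomes the determinant of complex conjugation on
a space of polynomials. The computation uses no degeneration, gluing or index
formula, and it shows that the sign is independent of the convention for
orienting determinant lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

A diffeomorphism $\tau$ of a symplectic manifold $(M,\omega)$ is called an
\emph{anti-symplectic involution} if $\tau^2=\mathrm{id}$ and
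$\tau^*\omega=-\omega$. The example to keep in mind is complex conjugation on a
smooth projective variety cut out by real equations. Throughout, $M$ is compact
or tame, of dimension $2n$, and the Lagrangian submanifold
$L=\operatorname{Fix}\tau$ is non-empty, compact and oriented. We fix an
$\omega$-compatible almost complex structure $J$ with
$d\tau\circ J=-J\circ d\tau$.

A $J$-holomorphic disc $w:(D^2,S^1)\to(M,L)$ has a $J$-holomorphic mirror image
\[
\wt w(z)=\tau(w(\bar z)).
\]
This defines an involution $\tau_*$ of the moduli space $\Mreg(J;\beta)$ of
discs whose area and Maslov index $\mu_L$ are those of the class $\beta$.
A relative spin structure $(V,\sigma)$ orients this space, and we record its
stable conjugacy class as a superscript. The following theorem of Fukaya, Oh,
Ohta and Ono \cite[Theorem 1.1]{FOOO2} is the basis of their Floer theory of
real Lagrangian submanifolds.

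\begin{thm}[Theorem \ref{thm:sign}]\label{thm:main}
For every relative spin structure $(V,\sigma)$ on $L$ and every class $\beta$,
the map
\[
\tau_*:\Mreg(J;\beta)^{\tau^*[(V,\sigma)]}\longrightarrow
\Mreg(J;\beta)^{[(V,\sigma)]}
\]
has sign $(-1)^{\mu_L(\beta)/2}$. That is, it preserves orientation when
$\mu_L(\beta)\in4\Z$ and reverses it when $\mu_L(\beta)\in4\Z+2$.
\end{thm}

\begin{rem}
The superscript ``reg'' only says that the domain is smooth. No transversality
is assumed, $\mu_L(\beta)$ may be negative, and orientations are those of
Kuranishi structures. The signs in the presence of marked points and boundary
constraints follow in Corollary \ref{cor:marked}.
\end{rem}

The orientation in the theorem is defined in \cite[Section 8.1]{FOOO1} by
degenerating the disc to a disc with a sphere attached. The proof in
\cite[Section 5]{FOOO2} follows the involution through that degeneration. It
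replaces the operator on the sphere by a finite dimensional model whose
evaluation at the node is onto, writes the index as a fiber product, and finds
the sign of the spherical factor by the Riemann--Roch theorem.
Solomon \cite[Section 2]{So} and Georgieva \cite[Section 5]{Ge} obtain formulas
which allow non-orientable boundary conditions, also by degeneration. For other
accounts and extensions see \cite[Section 2]{Ch}, \cite[Section 4]{GZ},
\cite[Appendix B]{Sh} and \cite{CZ}.

Our proof uses only one property of the orientation: it is preserved by complex
linear isomorphisms which respect the boundary frame. A bundle with a framed
boundary condition of Maslov index $2d$ is isomorphic to the trivial bundle with
frame $\operatorname{diag}(z^d,1,\dots,1)$, and this model is its own mirror
image. So the sign we want is the sign of a self-map of a single determinant
line, and it does not matter how that line is oriented. For $d\ge0$ the kernel
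of the first summand of the model has the basis
\[
z^d,\qquad z^{d+j}+z^{d-j},\qquad i(z^{d+j}-z^{d-j})\qquad(1\le j\le d),
\]
and reflection negates exactly the last $d$ elements. For $d<0$ the same
polynomials, with $-d-1$ in place of $d$, describe the cokernel.

The model and its kernel and cokernel are classical; see \cite{Oh}, \cite{KL}
and \cite[Appendix C]{MS}. Signs of bundle automorphisms on determinant lines
are studied in general by Cr\'etois \cite{Cr}. What we add is the observation
that the symmetry of the model decides Theorem \ref{thm:main} by itself.

Sections \ref{sec:pre} and \ref{sec:ori} recall the definitions needed for the
statement. Section \ref{sec:tau} introduces the maps induced by $\tau$ and
treats marked points, assuming the theorem. The proof occupies Section
\ref{sec:proof}. The Appendix shows that $\tau_*$ lifts to a Kuranishi
structure. No result of \cite{FOOO2} is used. We do not revisit the extension
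of $\tau_*$ to nodal discs or the applications to Floer cohomology given there.

\section{Preliminaries}\label{sec:pre}

Let $D^2\subset\C$ be the closed unit disc and $S^1$ its boundary. Put
$c(z)=\bar z$ and fix $p>2$. For a finite dimensional real vector space, $\det$
denotes the top exterior power.

\subsection{Determinant lines}
Let $E\to D^2$ be a complex vector bundle and $\lambda\subset E|_{S^1}$ a
maximally totally real subbundle. A \emph{Cauchy--Riemann operator} on
$(E,\lambda)$ is an operator
\[
D:W^{1,p}(D^2,S^1;E,\lambda)\longrightarrow L^p(D^2;\Lambda^{0,1}\otimes E)
\]
which is the $(0,1)$-part of a connection plus a real linear term of order zero.
These operators are Fredholm, and the lines
$\det D=\det(\coker D)^*\otimes\det(\ker D)$ form a line bundle over the space
of all of them \cite[Theorems C.1.10 and A.2.2]{MS}. That space is affine, so
the line bundle has exactly two orientations. We write $\Or(E,\lambda)$ for this
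two-element set.

\subsection{The moduli space and its Kuranishi charts}\label{subsec:chart}
A class $\beta$ is an element of $\pi_2(M,L)$ modulo the common kernel of
$\omega$ and $\mu_L$. Let $\CB$ be the space of smooth maps
$(D^2,S^1)\to(M,L)$ of class $\beta$. Let $G=\operatorname{Aut}(D^2)$, with Lie
algebra $\mathfrak g$. Then $\Mreg(J;\beta)$ is the set of non-constant
solutions $w\in\CB$ of $\dbar_Jw=0$, modulo $G$. The linearization $D_w$ of the
equation is a Cauchy--Riemann operator on $(w^*TM,w|_{S^1}^*TL)$.

We recall the form of the Kuranishi charts; see \cite[Section 7.1]{FOOO1} and
\cite{FOOO3}. An \emph{obstruction datum} consists of a $G$-invariant open set
$U\subset\CB$, a $G$-equivariant vector bundle $\CE\to U$ of finite rank, and a
smooth equivariant family of linear maps
$\iota_u:\CE_u\to C^\infty(D^2;\Lambda^{0,1}\otimes u^*TM)$, such that $\CE_w$
maps onto $\coker D_w$ for each holomorphic $w\in U$. (In the references
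$\iota_u$ is the inclusion of a subspace.) Near $(w,0)$ the set
\[
\CV=\{(u,e)\mid u\in U,\ e\in\CE_u,\ \dbar_Ju=\iota_ue\}
\]
is a manifold, with tangent space $T=\{(\xi,e)\mid D_w\xi=\iota_we\}$ at
$(w,0)$. The chart consists of the orbifold $\CV/G$, the bundle $\CE$ and the
section $(u,e)\mapsto e$. The exact sequences
\begin{equation}\label{eq:seq}
0\to\ker D_w\to T\to\CE_w\to\coker D_w\to0,\qquad
0\to\mathfrak g\to T\to T/\mathfrak g\to0
\end{equation}
give an identification of its orientation line,
\begin{equation}\label{eq:line}
\det\CE_w^*\otimes\det(T/\mathfrak g)\cong\det D_w\otimes\det\mathfrak g^*,
\end{equation}
which is natural under isomorphisms of these sequences. The moduli space is
oriented through \eqref{eq:line}, by a fixed orientation of $\mathfrak g$ and
the orientation of $\det D_w$ described next.

\section{Relative spin structure and orientation}\label{sec:ori}

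\subsection{Framed pairs}
A \emph{framed pair} $\bE=(E,\lambda,\phi)$ of rank $r\ge1$ is a pair
$(E,\lambda)$ as above with a smooth frame $\phi=(\phi_1,\dots,\phi_r)$ of
$\lambda$. In a trivialization of $E$, the frame is a loop in $GL(r,\C)$. The
winding number $d$ of its determinant is the \emph{degree} of $\bE$. By
definition, the Maslov index of $(E,\lambda)$ is $2d$.

\begin{defn}
Let $F:E\to E'$ be a fiberwise bijective bundle map between framed pairs. We
call $F$
\begin{enumerate}
\item an \emph{isomorphism} if it covers the identity, is complex linear, and
satisfies $F\phi(z)=\phi'(z)$;
\item a \emph{reflection} if it covers $c$, is complex anti-linear, and
satisfies $F\phi(z)=\phi'(\bar z)$.
\end{enumerate}
\end{defn}

A reflection acts on sections by $\xi\mapsto F\circ\xi\circ c$ and on $1$-forms
by $\eta\mapsto F\circ\eta\circ dc$. Since both $F$ and $dc$ are anti-linear, it
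takes $(0,1)$-forms to $(0,1)$-forms and Cauchy--Riemann operators to
Cauchy--Riemann operators. An isomorphism does the same. In both cases we obtain
a bijection $F_*:\Or(E,\lambda)\to\Or(E',\lambda')$, and
$(F'\circ F)_*=F'_*\circ F_*$.

\begin{defn}\label{def:rule}
An \emph{orientation rule} chooses $o(\bE)\in\Or(E,\lambda)$ for each framed
pair so that $F_*o(\bE)=o(\bE')$ for every isomorphism $F:\bE\to\bE'$.
\end{defn}

Proposition 8.1.4 of \cite{FOOO1} says that a trivialization of $\lambda$
determines a canonical element of $\Or(E,\lambda)$. This is an orientation rule,
because the element is independent of auxiliary choices and an isomorphism
carries the choices made for $\bE$ to choices for $\bE'$. It is the rule meant
in Theorem \ref{thm:main}.

\begin{rem}
Orientation rules can also be obtained without gluing. The automorphisms of a
framed pair are the maps $(D^2,S^1)\to(GL(r,\C),1)$. Since
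$\pi_2(GL(r,\C))=0$, they form a connected group, which therefore acts trivially
on $\Or(E,\lambda)$ (compare \cite[Section 2]{So}). Hence a rule is just an
arbitrary choice of orientation for one framed pair in each isomorphism class.
The sign computed in Section \ref{sec:proof} is the same for all these choices.
\end{rem}

\subsection{Review of relative spin structure}\label{subsec:spin}
Triangulate $M$ so that $L$ is a subcomplex, and write $M_{[k]}$, $L_{[k]}$ for
the skeleta. A \emph{relative spin structure} is an oriented real vector bundle
$V\to M_{[3]}$ together with a spin structure $\sigma$ on
$(TL\oplus V)|_{L_{[2]}}$. Its pull-back $\tau^*(V,\sigma)$ is taken with
respect to the triangulation with skeleta $\tau^{-1}(M_{[k]})$. As $\tau$ is the
identity on $L$, the pull-back is $(\tau^*V,\sigma)$.

For a smooth map $w:(D^2,S^1)\to(M,L)$ put
\[
E_w=w^*TM\oplus\C^2,\qquad \lambda_w=w|_{S^1}^*TL\oplus\R^2 .
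\]
The trivial summands are there only to include the cases $n\le2$. On them
$\dbar$ is onto with kernel the constants $\R^2$, so we identify
$\Or(E_w,\lambda_w)$ with $\Or(w^*TM,w|_{S^1}^*TL)$.

An oriented frame $\phi$ of $\lambda_w$ is \emph{admissible} for $(V,\sigma)$ if
there are
\begin{itemize}
\item a homotopy $w_t:(D^2,S^1)\to(M,L)$ from a map $w_0$ into
$(M_{[2]},L_{[1]})$ to $w_1=w$,
\item a continuous family of frames $\phi_t$ of $\lambda_{w_t}$ with
$\phi_1=\phi$, and
\item an oriented frame $v$ of $w_0^*V$ over $D^2$,
\end{itemize}
such that the loop $(\phi_0,v|_{S^1})$ of frames of $TL\oplus\R^2\oplus V$ lifts
to a closed loop in the double cover defined by $\sigma$. Admissible frames
exist because $\pi_1(SO(n+2))\to\pi_1(SO(n+2+\operatorname{rank}V))$ is onto.
The orientation defined by $(V,\sigma)$ is
\begin{equation}\label{eq:ori}
o_w^{(V,\sigma)}=o(E_w,\lambda_w,\phi),\qquad\phi\text{ admissible}.
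\end{equation}
This is the definition of \cite[Section 8.1]{FOOO1}, where it is shown to be
independent of $\phi$, continuous in $w$, and determined by the stable conjugacy
class $[(V,\sigma)]$.

\section{The maps induced by $\tau$}\label{sec:tau}

\subsection{The map $\tau_*$ and its sign}
For a map $u\in\CB$, a section $\xi$ of $u^*TM$, a $u^*TM$-valued $1$-form
$\eta$ and $g\in G$, put
\[
\wt u=\tau\circ u\circ c,\qquad \wt\xi=d\tau\circ\xi\circ c,\qquad
\wt\eta=d\tau\circ\eta\circ dc,\qquad \wt g=c\circ g\circ c .
\]
Each of $\tau$ and $c$ negates both the area and the Maslov index, so
$\wt u\in\CB$. Since $d\tau$ and $dc$ are anti-linear,
\begin{equation}\label{eq:equiv}
\dbar_J\wt u=\wt{\dbar_Ju},\qquad \wt{u\circ g}=\wt u\circ\wt g .
\end{equation}
Hence $\tau_*[w]=[\wt w]$ is an involution of $\Mreg(J;\beta)$, and
$D_{\wt w}\wt\xi=\wt{D_w\xi}$ for holomorphic $w$.

The \emph{mirror} of an obstruction datum $(U,\CE,\iota)$ is the datum
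\[
\wt U=\{\wt u\mid u\in U\},\qquad \wt\CE_{\wt u}=\CE_u,\qquad
\wt\iota_{\wt u}e=\wt{\iota_ue},
\]
where $\wt g$ acts on $\wt\CE$ as $g$ acts on $\CE$. By \eqref{eq:equiv},
\begin{equation}\label{eq:lift}
(u,e)\longmapsto(\wt u,e)
\end{equation}
is an isomorphism from the chart of a datum to the chart of its mirror. We call
a Kuranishi structure \emph{symmetric} if, for every $x$, its datum at $\tau_*x$
is the mirror of its datum at $x$, compatibly with coordinate changes. Then
\eqref{eq:lift} makes $\tau_*$ an automorphism of the Kuranishi structure. This
is the setting of \cite{FOOO2}.

\begin{prop}\label{prop:exist}
The space $\Mreg(J;\beta)$ has a symmetric Kuranishi structure.
\end{prop}

The proof is in the Appendix. The next theorem, proved in Section
\ref{sec:proof}, contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:sign}
Let $(V,\sigma)$ be a relative spin structure on $L$.
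\begin{enumerate}
\item For every $w\in\CB$, holomorphic or not, the maps $\xi\mapsto\wt\xi$ and
$\eta\mapsto\wt\eta$ carry $o_w^{\tau^*(V,\sigma)}$ to
$(-1)^{\mu_L(\beta)/2}\,o_{\wt w}^{(V,\sigma)}$.
\item For every symmetric Kuranishi structure, the map
\[
\tau_*:\Mreg(J;\beta)^{\tau^*[(V,\sigma)]}\longrightarrow
\Mreg(J;\beta)^{[(V,\sigma)]}
\]
has sign $(-1)^{\mu_L(\beta)/2}$.
\end{enumerate}
\end{thm}

\subsection{Marked points and the map $\tau_*^{\mathrm{main}}$}
The space $\Mreg_{k+1,m}(J;\beta)$ of discs with boundary marked points
$z_0,\dots,z_k$ and $m$ interior marked points is defined and oriented as in
Subsection \ref{subsec:chart}, with $\CB$ replaced by the open subset of
$\CB\times S^1\times(D^2)^m\times(S^1)^k$ on which the marked points are distinct
and the $m$ points are interior. The map $\tau_*$ acts by $c$ on each marked
point.

For smooth singular simplices $P_1,\dots,P_k$ of $L$, put
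$\deg P_i=n-\dim P_i$ and $\deg'P_i=\deg P_i-1$. The space
$\Mreg_{k+1,m}(J;\beta;P_1,\dots,P_k)$ is the fiber product with
$P_1\times\dots\times P_k$ over $L^k$, by evaluation at $z_1,\dots,z_k$.
Following \cite[Definition 8.4.1]{FOOO1}, it carries the fiber product
orientation multiplied by
\begin{equation}\label{eq:twist}
(-1)^{(n+1)\sum_i(k-i)\deg P_i}.
\end{equation}
Let $\tau_*^{\mathrm{main}}$ be $\tau_*$ followed by reversal of the labels
$1,\dots,k$. It preserves the counter-clockwise order of the boundary marked
points and replaces $(P_1,\dots,P_k)$ by $(P_k,\dots,P_1)$. On discs with smooth
domain we recover the signs of \cite[Theorems 1.3 and 1.4]{FOOO2}.

\begin{cor}\label{cor:marked}
Orient sources by $\tau^*[(V,\sigma)]$ and targets by $[(V,\sigma)]$, and put
\[
\epsilon=\frac{\mu_L(\beta)}2+k+1+m,\qquad
\epsilon'=\sum_{i<j}\deg'P_i\deg'P_j .
\]
Then $\tau_*$ has sign $(-1)^\epsilon$ on $\Mreg_{k+1,m}(J;\beta)$, and
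$\tau_*^{\mathrm{main}}$ has sign $(-1)^{\epsilon+\epsilon'}$ on
$\Mreg_{k+1,m}(J;\beta;P_1,\dots,P_k)$.
\end{cor}

\begin{proof}
The map $c$ reverses each of the $k+1+m$ new factors, so the first claim follows
from Theorem \ref{thm:sign}. Since $\wt w(\bar z_i)=w(z_i)$, the map $\tau_*$
has the same sign on the fiber product. Now exchange two adjacent labels whose
simplices have degrees $a$ and $b$. This exchanges two circles, two copies of
$L$ and two simplices, and it changes \eqref{eq:twist}. The resulting exponent
of $-1$ is
\[
1+n^2+(n-a)(n-b)+(n+1)(a+b)\equiv(a-1)(b-1)\pmod 2,
\]
as in \cite[Lemma 8.4.3]{FOOO1}. Reversing the labels exchanges each pair once.
\end{proof}

\section{Proof of Theorem \ref{thm:sign}}\label{sec:proof}

For $r\ge1$ and $d\in\Z$, let $\bE_{r,d}$ be the framed pair with bundle
$D^2\times\C^r$ whose frame is given by the columns of
$\delta(z)=\operatorname{diag}(z^d,1,\dots,1)$. Since
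$\overline{\delta(z)}=\delta(\bar z)$, the map
\[
C(z,\zeta)=(\bar z,\bar\zeta)
\]
is a reflection from $\bE_{r,d}$ to itself.

\begin{lem}\label{lem:model}
The map $C_*$ multiplies the orientations of $\bE_{r,d}$ by $(-1)^d$.
\end{lem}

\begin{proof}
Write $(0,1)$-forms as $\eta\,d\bar z$. Then $C$ acts on both sections and forms
by $(Cf)(z)=\overline{f(\bar z)}$, and it commutes with
$\dbar=\partial/\partial\bar z$. The required sign is the product of the
determinants of $C$ on $\ker\dbar$ and on $\coker\dbar$. It is multiplicative
under direct sums, so we may assume $r=1$. The boundary condition is then
$f(z)\in z^d\R$.

Let $K_d$ be the real vector space of power series $\sum_{j\ge0}f_jz^j$ with
\begin{equation}\label{eq:K}
f_{d+j}=\overline{f_{d-j}}\qquad\text{for all }j\in\Z,
\end{equation}
where coefficients of negative index are zero. If $d<0$ then $K_d=0$. If
$d\ge0$ then $K_d$ has the basis
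\[
z^d,\qquad z^{d+j}+z^{d-j},\qquad i(z^{d+j}-z^{d-j})\qquad(1\le j\le d).
\]
As $C$ conjugates coefficients, it fixes $d+1$ of these elements and negates the
other $d$. Condition \eqref{eq:K} says that the Fourier series of $z^{-d}f$ on
$S^1$ is real. Hence $\ker\dbar=K_d$.

For the cokernel, identify the real dual of $L^p$ with $L^q$, $1/p+1/q=1$, by
\[
\langle h,\eta\rangle=\Imag\int_{D^2}h\eta\,dx\,dy .
\]
We claim that the annihilator of the image of $\dbar$ is $K_{d'}$, where
$d'=-d-1$. If $h\in K_{d'}$ and $f$ satisfies the boundary condition, then $zhf$
is real on $S^1$, and Stokes' formula gives
$\langle h,\dbar f\rangle=\frac12\Imag\int_0^{2\pi}zhf\,d\theta=0$.
Conversely, let $h$ annihilate the image. By Weyl's lemma $h=\sum_{j\ge0}h_jz^j$
in the open disc. Put $\chi_l=z^l$ for $l\ge0$ and $\chi_l=\bar z^{\,-l}$ for
$l<0$. Integration in polar coordinates gives
$\int_{D^2}h\,\dbar\chi_l\,dx\,dy=\pi h_{-l-1}$. For any $a\in\C$ and $j\in\Z$
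the function $f=a\chi_{d-j}+\bar a\chi_{d+j}$ satisfies the boundary condition,
so
\[
0=\langle h,\dbar f\rangle
=\pi\Imag\bigl(a\,(h_{d'+j}-\overline{h_{d'-j}})\bigr).
\]
Thus $h\in K_{d'}$, as claimed. Since
$\langle Ch,C\eta\rangle=-\langle h,\eta\rangle$, the action of $C$ on
$\coker\dbar$ is dual to that of $-C$ on $K_{d'}$.

If $d\ge0$, the cokernel vanishes and the sign is $\det(C|_{K_d})=(-1)^d$. If
$d<0$, the kernel vanishes and the sign is
$\det(-C|_{K_{d'}})=(-1)^{d'+1}=(-1)^d$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $o$ be any orientation rule, $\bE$ a framed pair of degree $d$, and
$F:\bE\to\bE'$ a reflection. Then $F_*o(\bE)=(-1)^do(\bE')$.
\end{prop}

\begin{proof}
Trivialize $E$. The determinant of the loop $\phi\delta^{-1}$ has winding number
zero. Since $\det$ induces an isomorphism $\pi_1(GL(r,\C))\cong\Z$, this loop
extends to a smooth map $A:D^2\to GL(r,\C)$. As $A\delta=\phi$ on $S^1$, the map
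$A$ is an isomorphism $\bE_{r,d}\to\bE$. The composite
$F\circ A\circ C:\bE_{r,d}\to\bE'$ contains two reflections, so it too is an
isomorphism. Definition \ref{def:rule} and Lemma \ref{lem:model} give
\[
o(\bE')=F_*A_*C_*\,o(\bE_{r,d})=(-1)^dF_*A_*\,o(\bE_{r,d})
=(-1)^dF_*o(\bE).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(1) Let $\phi$ be a frame of $\lambda_w$ admissible for $\tau^*(V,\sigma)$, with
$w_t$, $\phi_t$ and $v$ as in Subsection \ref{subsec:spin}. On $S^1$ we have
$\wt w_t=w_t\circ c$, so $\phi_t\circ c$ is an oriented frame of
$\lambda_{\wt w_t}$. The map $\wt w_0$ takes values in $(M_{[2]},L_{[1]})$, and
$v\circ c$ is an oriented frame of $c^*w_0^*\tau^*V=\wt w_0^*V$. The boundary
loop $(\phi_0\circ c,v\circ c)$ is the loop $(\phi_0,v)$ traversed backwards, so
it also lifts to a closed loop. Therefore the frame $\phi\circ c$ of
$\lambda_{\wt w}$ is admissible for $(V,\sigma)$.

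Let $F:E_w\to E_{\wt w}$ be the map over $c$ given by $d\tau$ on $TM$ and by
complex conjugation on $\C^2$. It is anti-linear and is the identity on
$TL\oplus\R^2$. Hence it is a reflection
\[
(E_w,\lambda_w,\phi)\longrightarrow(E_{\wt w},\lambda_{\wt w},\phi\circ c),
\]
and it fixes the kernel $\R^2$ of the trivial summand. The source has degree
$\mu_L(\beta)/2$. Now (1) follows from \eqref{eq:ori} and Proposition
\ref{prop:linear}.

(2) The map \eqref{eq:lift} induces an isomorphism from the sequences
\eqref{eq:seq} at $w$ to those at $\wt w$. It is $\xi\mapsto\wt\xi$ on the
kernel, $\eta\mapsto\wt\eta$ on the cokernel, and the derivative of
$g\mapsto\wt g$ on $\mathfrak g$. Writing
$g(z)=e^{i\theta}(z-a)/(1-\bar az)$, we see that $g\mapsto\wt g$ is
$(\theta,a)\mapsto(-\theta,\bar a)$, which preserves orientation. By
\eqref{eq:line}, the sign of $\tau_*$ is the sign found in (1).
\end{proof}

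\section{Appendix: Symmetric Kuranishi structures}\label{sec:appendix}

We first recall how charts are assembled in the absence of an involution
(\cite{FO}, \cite[Sections 7 and 11]{FOOO3}). Every non-constant holomorphic
disc lies in the domain of an obstruction datum. One chooses data
$(U_a,\CE_a,\iota_a)_{a\in I}$ and a locally finite cover of $\Mreg(J;\beta)$ by
closed sets $Z_a\subset U_a/G$. The chart at $x$ is that of the datum
\[
\CE^x=\bigoplus_{a\in I(x)}\CE_a,\qquad \iota^x=\sum_{a\in I(x)}\iota_a,
\qquad I(x)=\{a\mid x\in Z_a\}.
\]
For $y$ near $x$ we have $I(y)\subset I(x)$, and the inclusion of summands is
the coordinate change. These inclusions are compatible with composition. By
\eqref{eq:seq} each of them induces isomorphisms on the kernel and cokernel of
the derivative of the section, which is the tangent bundle condition.

We take the direct sum externally, as in \cite[Section 9]{Pa}. The images of the
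$\iota_a$ then need not be linearly independent. Indeed, the implicit function
theorem requires only that $(\xi,e)\mapsto D_w\xi-\iota^x_we$ be onto, and any
one summand ensures this.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Start with any such family. For each $a\in I$ add a new index $\wt a$, carrying
the mirror of the datum of $a$ and the closed set $Z_{\wt a}=\tau_*(Z_a)$. The
enlarged cover is locally finite, and the exchange $a\leftrightarrow\wt a$ maps
$I(x)$ onto $I(\tau_*x)$. It therefore identifies the datum at $\tau_*x$ with
the mirror of the datum at $x$, also when $\tau_*x=x$. This identification
commutes with inclusions of summands. Finally, intersect the neighborhood used
for the chart at $x$ with the image under \eqref{eq:lift} of the one at
$\tau_*x$. Since \eqref{eq:lift} is an involution, the smaller neighborhoods
correspond to each other.
\end{proof}

\begin{thebibliography}{FOOO3}

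\bibitem[CZ]{CZ}
X. Chen and A. Zinger,
\emph{Spin/Pin-structures and real enumerative geometry},
arXiv:1905.11316.

\bibitem[Ch]{Ch}
C.-H. Cho,
\emph{Counting real $J$-holomorphic discs and spheres in dimension four and six},
arXiv:math/0604501.

\bibitem[Cr]{Cr}
R. Cr\'etois,
\emph{Real bundle automorphisms, Cauchy Riemann operators and orientability of
moduli spaces}, arXiv:1309.3110.

\bibitem[FOOO1]{FOOO1}
K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Lagrangian intersection Floer theory: anomaly and obstruction, Part II},
AMS/IP Stud. Adv. Math. 46.2, Amer. Math. Soc. and International Press, 2009.

\bibitem[FOOO2]{FOOO2}
K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Antisymplectic involution and Floer cohomology},
Geom. Topol. 21 (2017), 1--106; arXiv:0912.2646.

\bibitem[FOOO3]{FOOO3}
K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
\emph{Construction of Kuranishi structures on the moduli spaces of pseudo
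holomorphic disks: I}, Surveys in Differential Geometry 22 (2018);
arXiv:1710.01459.

\bibitem[FO]{FO}
K. Fukaya and K. Ono,
\emph{Arnold conjecture and Gromov--Witten invariant},
Topology 38 (1999), 933--1048.

\bibitem[Ge]{Ge}
P. Georgieva,
\emph{Open Gromov--Witten disk invariants in the presence of an anti-symplectic
involution}, arXiv:1306.5019.

\bibitem[GZ]{GZ}
P. Georgieva and A. Zinger,
\emph{The moduli space of maps with crosscaps: the relative signs of the natural
automorphisms}, arXiv:1308.1345.

\bibitem[KL]{KL}
S. Katz and C.-C. M. Liu,
\emph{Enumerative geometry of stable maps with Lagrangian boundary conditions
and multiple covers of the disc}, arXiv:math/0103074.

\bibitem[MS]{MS}
D. McDuff and D. Salamon,
\emph{$J$-holomorphic curves and symplectic topology}, 2nd ed.,
Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem[Oh]{Oh}
Y.-G. Oh,
\emph{Riemann--Hilbert problem and application to the perturbation theory of
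analytic discs}, Kyungpook Math. J. 35 (1995), 39--75.

\bibitem[Pa]{Pa}
J. Pardon,
\emph{An algebraic approach to virtual fundamental cycles on moduli spaces of
pseudo-holomorphic curves}, Geom. Topol. 20 (2016), 779--1034.

\bibitem[Sh]{Sh}
N. Sheridan,
\emph{Versality of the relative Fukaya category}, arXiv:1709.07874.

\bibitem[So]{So}
J. P. Solomon,
\emph{Intersection theory on the moduli space of holomorphic curves with
Lagrangian boundary conditions}, arXiv:math/0606429.

\end{thebibliography}

\end{document}
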